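\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Intersection Alexander polynomials by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's normalization theorem for the
intersection Alexander polynomials of a PL knot, which need not be locally
flat. Once the integral polynomials with value $\pm1$ at $t=1$ are inverted,
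the Deligne sheaf vanishes along the knot, so that intersection homology
becomes the ordinary homology of a homology circle. We then deduce the duality
theorem from the cone formula, and we obtain Friedman's general restrictions
on prime factors and their multiplicities from a single, sharper, divisibility
relation.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{F}, Friedman studied a PL knot $K\cong S^{n-2}\subset S^n$ through
the intersection homology of $S^n$ with singular locus $K$, following a
construction of Cappell and Shaneson \cite{CS}. Let $\Gamma=\Q[t,t^{-1}]$, and
let $\G$ be the local system on $S^n-K$ with stalk $\Gamma$ on which a loop of
linking number $\ell$ acts by $t^\ell$. The \emph{intersection Alexander
polynomial} $I\lambda_j^{\bar p}$ is the order of the $\Gamma$-module
$IH_j^{\bar p}(S^n;\G)$, and the ordinary Alexander polynomial $\lambda_j$ is
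the order of $H_j(S^n-K;\G)$. These are defined up to units, and we write
$\sim$ for equality up to a unit. A polynomial is of \emph{Alexander type} if
its primitive associate in $\Lambda=\Z[t,t^{-1}]$ has value $\pm1$ at $t=1$.

Our main purpose is to simplify the proof of the normalization theorem of
\cite{F}. We also treat the other theorems of that paper which hold for
arbitrary PL knots, though not its computations for special singular sets. No
result of \cite{F} or \cite{CS} is used in the proofs.

The paper is arranged as follows:

Section \ref{S: alg} contains two elementary lemmas, and Section \ref{S: con}
lists the standard facts about intersection homology that we need.

In Section \ref{S: norm}, we prove the normalization theorem
\cite[Theorem 1.2]{F}:

\begin{theorem}[Theorem \ref{T: norm}]
Let $K\subset S^n$ be any PL knot and $\bar p$ a traditional perversity. The
modules $IH_j^{\bar p}(S^n;\G)$ are finitely generated and torsion. Moreover,
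$I\lambda_0^{\bar p}\sim t-1$, the polynomial $I\lambda_j^{\bar p}$ is of
Alexander type for all $j>0$, and $I\lambda_j^{\bar p}\sim1$ if $j>0$ and
$j\geq n-1$.
\end{theorem}

\noindent The only earlier proof known to us is the original one. It
restratifies $K$ by the skeleta of a triangulation and runs a double
induction, over dimension and codimension, tracking polynomials through
Mayer--Vietoris sequences and K\"unneth isomorphisms. It takes the torsion
property from \cite{CS} and the case of ordinary homology from \cite{F1}.

We instead invert all $f\in\Lambda$ with $f(1)=\pm1$. The complement of every
link knot then has homology only in degree $0$, and a traditional perversity
truncates the corresponding stalk cohomology away. Hence the Deligne sheaf
vanishes on $K$, and there is nothing to glue. The argument works in any given
PL stratification, it never needs to know the theorem for knots of lower
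dimension, and it proves the torsion property at the same time.

Both ingredients have precedents. The behavior of $t-1$ on the homology of a
knot complement is classical; see Milnor \cite{Mi} and Levine \cite{L}. Maxim
\cite[Lemma 3.1]{Mx} showed that the middle perversity sheaf vanishes along a
complex hypersurface, and so identified its hypercohomology with the Alexander
modules of the complement. For PL knots such vanishing is false (see Remark
\ref{R: range}). Our observation is that it becomes true, for all traditional
perversities, after localization.

In Section \ref{S: dual}, we deduce the duality theorem
\cite[Theorem 1.1]{F}:

\begin{theorem}[Theorem \ref{T: dual}]
If $\bar p$ is a traditional perversity and $\bar q(k)=k-1-\bar p(k)$, then
$I\lambda_j^{\bar p}(t)\sim I\lambda_{n-1-j}^{\bar q}(t^{-1})$ for every PL
knot and every $j$.
\end{theorem}

\noindent In \cite{F}, this is a consequence of the superduality theorem of
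\cite{CS}. We prove it directly from the cone formula and the universal
coefficient theorem. The idea that torsion in the links shifts the dual
perversity by one is due to Cappell and Shaneson (see also \cite{F2}), and the
use of intersection cochains in place of Verdier duality follows Friedman and
McClure \cite{FM}, who treat the locally torsion-free case. We claim only a
shorter route here.

Finally, in Section \ref{S: links}, we relate $I\lambda_j^{\bar p}$ to the
links. For a stratum $X\subset K$, let $e_{X,r,s}$ be the order of the $r$th
homology of $X$ with coefficients in the $s$th intersection homology of its
link.

\begin{theorem}[Theorem \ref{T: div}]
For a traditional perversity $\bar p$, the polynomial $I\lambda_j^{\bar p}$
divides
\[
\lambda_j\prod_{X\subset K}\ \prod_{s\geq k-1-\bar p(k)}e_{X,\,j-1-s,\,s},
\]
where $k$ denotes the codimension of $X$ in $S^n$.
\end{theorem}

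\noindent This sharpens the bound on multiplicities in
\cite[Theorem 1.10]{F}. It also gives \cite[Theorems 1.8 and 1.9]{F}, with the
corrections explained in Remark \ref{R: range}. Local-to-global divisibility
theorems of a similar kind for hypersurfaces appear in \cite{Mx}.

\section{Algebraic preliminaries}\label{S: alg}

The \emph{order} of a finitely generated torsion module
$\bigoplus_i\Gamma/(f_i)$ is $\prod_if_i$. Orders multiply in short exact
sequences. So if $M'\to M\to M''$ is exact and the outer modules are finitely
generated and torsion, then so is $M$, and its order divides the product of
theirs.

Throughout, $A$ denotes the multiplicative set
\[
A=\{f\in\Lambda : f(1)=\pm1\}.
\]

\begin{lemma}\label{L: type}
Let $M$ be a finitely generated $\Gamma$-module with $A^{-1}M=0$. Then $M$ is
torsion and its order is of Alexander type. If also $(t-1)M=0$, then $M=0$.
\end{lemma}
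\begin{proof}
Some $f\in A$ annihilates $M$, so the order of $M$ divides a power $f^r$ in
$\Gamma$. By Gauss's lemma, its primitive associate $\delta$ divides $f^r$ in
$\Lambda$, and thus $\delta(1)=\pm1$. If $(t-1)M=0$, then $f$ acts on $M$ as
$f(1)=\pm1$, so $M=0$.
\end{proof}

The next lemma is classical \cite{Mi,L}. We include the proof.

\begin{lemma}\label{L: circle}
Suppose that $Y$ has the homotopy type of a finite complex and the integral
homology of a circle. Let $\G$ be the local system with stalk $\Gamma$ on
which a generator of $H_1(Y;\Z)$ acts by $t$. Then:
\begin{enumerate}
\item $H_0(Y;\G)\cong\Gamma/(t-1)$, and $A^{-1}H_s(Y;\G)=0$ for $s>0$;
\item $t-1$ annihilates $H^a(Y;\G)$ for $a\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_s$ be the $s$th integral homology of the infinite cyclic cover of $Y$.
It is finitely generated over $\Lambda$, and $H_s(Y;\G)=M_s\otimes\Q$. The
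cover is connected, so $M_0=\Lambda/(t-1)$. Consider the exact sequence
\[
M_s\xrightarrow{\,t-1\,}M_s\to H_s(Y;\Z)\to
M_{s-1}\xrightarrow{\,t-1\,}M_{s-1}.
\]
For $s\geq2$, the middle term is $0$. For $s=1$, the map $H_1(Y;\Z)\to M_0$ is
a surjection $\Z\to\Z$, hence injective. Therefore $M_s=(t-1)M_s$ for all
$s>0$. By Nakayama's lemma, $M_s$ is annihilated by some $f\in\Lambda$ with
$f\equiv1 \bmod (t-1)$. This proves the first claim.

In particular, all $H_s(Y;\G)$ are torsion. The universal coefficient theorem
now gives $H^0(Y;\G)=0$ and
$H^1(Y;\G)\cong\Ext(\Gamma/(t-1),\Gamma)\cong\Gamma/(t-1)$.
\end{proof}

\section{Conventions for intersection homology}\label{S: con}

Fix a PL knot $(S^n,K)$, where we allow $(S^1,\emptyset)$, and a PL
stratification
\[
S^n\supset K=\Sigma_{n-2}\supset\Sigma_{n-3}\supset\cdots\supset
\Sigma_{-1}=\emptyset.
\]
Strata are taken to be connected. Put $U_k=S^n-\Sigma_{n-k}$ and
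$U=U_2=S^n-K$.

A point $x$ of a stratum $X\subset K$ of codimension $k$ in $S^n$ has a basis
of distinguished neighborhoods $N\cong\R^{n-k}\times cL$, where $cL$ is the
open cone. The link $(L,L\cap K)$ is a stratified PL knot with
$L\cong S^{k-1}$. We write $N^\circ=N-X\cong\R^{n-k+1}\times L$ and view $L$
as a slice of $N^\circ$. Note that $L$ meets only strata of codimension less
than $k$.

By Alexander duality, $U$ and $L-K$ are integral homology circles. Each is the
complement of a subcomplex in a finite complex, so each has the homotopy type
of a finite complex. In both, $H_1$ is generated by a meridian of $K$ at a
locally flat point. Hence $\G$ restricts to the linking number system of the
link knot, and \emph{Lemma \ref{L: circle} applies to $U$ and to every $L-K$.}

A perversity satisfies $\bar p(k)\leq\bar p(k+1)\leq\bar p(k)+1$ for $k\geq2$.
It is \emph{traditional} if $\bar p(2)=0$, in which case
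$0\leq\bar p(k)\leq k-2$, and it is a \emph{superperversity} if $\bar p(2)=1$.
In either case, the Deligne sheaf $\mc P=\mc P_{n+1}$ is defined by
\begin{equation}\label{E: Deligne}
\mc P_2=\G,\qquad \mc P_{k+1}=\tau_{\leq\bar p(k)}Ri_{k*}\mc P_k,\qquad
i_k:U_k\hookrightarrow U_{k+1}.
\end{equation}
As in \cite{F}, we set $IH_s^{\bar p}(V;\G)=\HH_c^{n-s}(V;\mc P)$ for open
$V\subset S^n$. We often shorten this to $IH_s(V)$.

For traditional $\bar p$, we use the following basic facts; see \cite{GM},
\cite[Chapters II and V]{Bo}, and \cite{Ki}.
\begin{description}
\item[(a) Finiteness.] Each $IH_s(S^n)$ is finitely generated over $\Gamma$.
\item[(b) Chains.] $\mc P$ is represented by a bounded complex of soft sheaves
whose compactly supported sections over $V$ form the complex $IC_*(V)$ of
finite PL intersection chains.
\item[(c) Stalk formula.] $\mc P|_L$ is the Deligne sheaf of $L$. The
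cohomology sheaves $\mc H^a(\mc P)$ are locally constant on $X$, with stalk
$\HH^a(L;\mc P)$ for $a\leq\bar p(k)$ and $0$ for $a>\bar p(k)$.
\item[(d) Cone formula.] $IH_s(N^\circ)\cong IH_s(L)$. The map
$IH_s(N^\circ)\to IH_s(N)$ is an isomorphism for $s<k-1-\bar p(k)$, and
$IH_s(N)=0$ for $s\geq k-1-\bar p(k)$.
\end{description}
Only (a), (b), and (c) enter the proof of the normalization theorem.

\section{Normalization of the polynomials}\label{S: norm}

We first give a criterion for intersection homology to agree with the homology
of the complement after localization. Its hypothesis involves only ordinary
homology.

\begin{proposition}\label{P: compare}
Let $\bar p$ be traditional, and let $T\subset\Gamma$ be a multiplicative set.
Suppose that for each stratum in $K$, with codimension $k$ and link $L$,
\[
T^{-1}H_s(L-K;\G)=0\quad\text{for all } s\geq k-1-\bar p(k).
\]
Then $T^{-1}IH_j^{\bar p}(S^n;\G)\cong T^{-1}H_j(S^n-K;\G)$ for all $j$.
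\end{proposition}
\begin{proof}
Put $\mc F=T^{-1}\mc P$. Let $Z$ be $S^n$ or a link, of dimension $m$, and
suppose that the stalks of $\mc F$ along $Z\cap K$ are acyclic. Then
\begin{equation}\label{E: compare}
\begin{split}
T^{-1}\HH^a(Z;\mc P)&\cong\HH^a(Z;\mc F)\\
&\cong H_c^a(Z-K;T^{-1}\G)\cong T^{-1}H_{m-a}(Z-K;\G).
\end{split}
\end{equation}
The first isomorphism holds because localization is a filtered direct limit
and $Z$ is compact \cite[\S II.14]{Br}. The second comes from the exact
sequence of the closed subset $Z\cap K$. The third is Poincar\'e duality on
the oriented manifold $Z-K$.

It is therefore enough to show that all stalks of $\mc F$ along $K$ are
acyclic. If not, choose a point $x\in K$ with nonacyclic stalk in a stratum of
least possible codimension $k$. Its link $L$ meets only strata of smaller
codimension, so \eqref{E: compare} applies to $L$. By the stalk formula,
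$\mc H^a(\mc F)_x=0$ for $a>\bar p(k)$, while for $a\leq\bar p(k)$,
\[
\mc H^a(\mc F)_x\cong T^{-1}\HH^a(L;\mc P)\cong T^{-1}H_{k-1-a}(L-K;\G)=0
\]
by hypothesis. This contradicts the choice of $x$.
\end{proof}

\begin{theorem}\label{T: norm}
Let $K\subset S^n$ be any PL knot and $\bar p$ a traditional perversity. The
modules $IH_j^{\bar p}(S^n;\G)$ are finitely generated and torsion. Moreover,
$I\lambda_0^{\bar p}\sim t-1$, the polynomial $I\lambda_j^{\bar p}$ is of
Alexander type for all $j>0$, and $I\lambda_j^{\bar p}\sim1$ if $j>0$ and
$j\geq n-1$.
\end{theorem}
\begin{proof}
Since $k-1-\bar p(k)\geq1$, Lemma \ref{L: circle} shows that $T=A$ satisfies
the hypothesis of Proposition \ref{P: compare}. By the same lemma,
\[
A^{-1}IH_j(S^n)\cong A^{-1}H_j(U;\G)=0\quad\text{for } j>0.
\]
By (a) and Lemma \ref{L: type}, these $IH_j(S^n)$ are torsion, with orders of
Alexander type.

Allowable chains of dimensions $0$ and $1$ are exactly those that miss $K$, so
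$IH_0(S^n)=H_0(U;\G)\cong\Gamma/(t-1)$.

Finally, by \eqref{E: Deligne}, the cone of $\mc P_{k+1}\to Ri_{k*}\mc P_k$
has cohomology sheaves only in degrees greater than $\bar p(k)\geq0$. So each
restriction $\HH^a(U_{k+1};\mc P)\to\HH^a(U_k;\mc P)$ is injective for
$a\leq1$. Thus, for $j\geq n-1$, the module $IH_j(S^n)$ embeds in
$H^{n-j}(U;\G)$, which is annihilated by $t-1$. If also $j>0$, then
$IH_j(S^n)=0$ by Lemma \ref{L: type}.
\end{proof}

\section{Duality of the polynomials}\label{S: dual}

For a $\Gamma$-module $M$, let $\overline M$ be the same group with $t$ acting
as $t^{-1}$.

\begin{theorem}\label{T: dual}
Let $K\subset S^n$ be any PL knot, let $\bar p$ be traditional, and let
$\bar q$ be the superperversity $\bar q(k)=k-1-\bar p(k)$. Then
\[
\overline{IH^{\bar q}_{n-1-j}(S^n;\G)}\cong
\Ext(IH_j^{\bar p}(S^n;\G),\Gamma)\cong IH_j^{\bar p}(S^n;\G).
\]
In particular,
$I\lambda_j^{\bar p}(t)\sim I\lambda_{n-1-j}^{\bar q}(t^{-1})$.
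\end{theorem}
\begin{proof}
We show that the $\bar p$-intersection cochains form the Deligne sheaf of
perversity $\bar q$. Let $I^*$ be the injective resolution
$\Q(t)\to\Q(t)/\Gamma$ of $\Gamma$, and set
\[
\mc C(V)=\Hom^*_\Gamma(IC^{\bar p}_*(V),I^*).
\]
Applying $\Hom(-,E)$, with $E$ injective, to the compactly supported sections
of a soft sheaf gives a flabby sheaf \cite[\S\S V.1--V.2]{Br}. So by (b),
$\mc C$ is a bounded complex of flabby sheaves, and we have universal
coefficient sequences, natural in $V$:
\[
0\to\Ext(IH^{\bar p}_{a-1}(V),\Gamma)\to\HH^a(V;\mc C)\to
\Hom(IH^{\bar p}_a(V),\Gamma)\to0.
\]
Taking $V$ to be a small ball in $U$ shows that $\mc C|_U$ is a resolution of
the dual local system $\mc Hom(\G,\Gamma)\cong\overline\G$.

If $V$ is $S^n$, $N^\circ$, or $N$, then $IH^{\bar p}_*(V)$ is torsion, by the
cone formula and Theorem \ref{T: norm} for the knot and its links. For these
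$V$,
\begin{equation}\label{E: ext}
\HH^a(V;\mc C)\cong\Ext(IH^{\bar p}_{a-1}(V),\Gamma).
\end{equation}
The inequality $a-1<k-1-\bar p(k)$ is equivalent to $a\leq\bar q(k)$. So the
cone formula says that $\HH^a(N;\mc C)\to\HH^a(N^\circ;\mc C)$ is an
isomorphism for $a\leq\bar q(k)$, and that $\HH^a(N;\mc C)=0$ for
$a>\bar q(k)$.

Now pass to stalks, noting that $N^\circ=N\cap U_k$. The map
$\mc C|_{U_{k+1}}\to Ri_{k*}(\mc C|_{U_k})$ is an isomorphism on cohomology
sheaves in degrees $\leq\bar q(k)$. Its source has no cohomology in higher
degrees, since $\bar q$ is nondecreasing. Hence
\[
\mc C|_{U_{k+1}}\cong\tau_{\leq\bar q(k)}Ri_{k*}(\mc C|_{U_k}).
\]
This is the recursion \eqref{E: Deligne} for $\bar q$ and $\overline\G$, so
$\HH^{j+1}(S^n;\mc C)\cong\overline{IH^{\bar q}_{n-1-j}(S^n;\G)}$. The theorem
follows from \eqref{E: ext} with $V=S^n$ and from
$\Ext(\Gamma/(f),\Gamma)\cong\Gamma/(f)$ for $f\neq0$.
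\end{proof}

\section{Relations with the polynomials of the links}\label{S: links}

Let $\bar p$ be traditional, and let $X\subset K$ be a stratum with
codimension $k$ and link $L$. Write $\xi_{X,s}$ and $\zeta_{X,s}$ for the
$s$th intersection and ordinary Alexander polynomials of the link knot.

Suppose $s\geq k-1-\bar p(k)$. In the exact sequence of the closed subset
$N\cap X\subset N$,
\[
IH_{s+1}(N)\to\HH_c^{n-s-1}(N\cap X;\mc P)\to IH_s(N^\circ)\to IH_s(N),
\]
the outer terms vanish by the cone formula. Since $N\cap X\cong\R^{n-k}$, we
obtain
\[
IH_s(N^\circ)\cong H_c^{n-k}(N\cap X;\mc H^{k-1-s}(\mc P)),
\]
naturally for inclusions of distinguished neighborhoods. Thus the local system
$\mc{IH}_s$ on $X$ formed by the modules $IH_s(N^\circ)\cong IH_s(L)$
satisfies
\begin{equation}\label{E: system}
\mc{IH}_s\cong\mc H^{k-1-s}(\mc P)|_X\otimes\mathrm{or}_X,
\end{equation}
where $\mathrm{or}_X$ is the orientation sheaf.

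As $X$ has the homotopy type of a finite complex, $H_r(X;\mc{IH}_s)$ is a
subquotient of a finite direct sum of copies of $IH_s(L)$. It is therefore
finitely generated and torsion, and its order $e_{X,r,s}$ divides a power of
$\xi_{X,s}$. Also, $e_{X,r,s}\sim1$ unless $0\leq r\leq\dim X$.

\begin{theorem}\label{T: div}
The polynomial $I\lambda_j^{\bar p}$ divides
\[
\lambda_j\prod_{X\subset K}\ \prod_{s\geq k-1-\bar p(k)}e_{X,\,j-1-s,\,s},
\]
where $k$ denotes the codimension of $X$ in $S^n$.
\end{theorem}
\begin{proof}
Fix $X\subset K$. By the stalk formula, the only cohomology sheaves of
$\mc P|_X$ are the $\mc H^{k-1-s}(\mc P)|_X$ with $s\geq k-1-\bar p(k)$.
Poincar\'e duality on the $(n-k)$-manifold $X$ and \eqref{E: system} give
\[
H_c^{(n-j)-(k-1-s)}(X;\mc H^{k-1-s}(\mc P))\cong H_{j-1-s}(X;\mc{IH}_s).
\]
By the exact sequences of the successive truncations of $\mc P|_X$, the order
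of $\HH_c^{n-j}(X;\mc P)$ divides $\prod_se_{X,j-1-s,s}$. For the open
stratum, $\HH_c^{n-j}(U;\mc P)\cong H_j(U;\G)$ has order $\lambda_j$. Finally,
the exact sequences of the closed subsets $\Sigma_{i-1}\subset\Sigma_i$ and
$K\subset S^n$ show that the order of $\HH^{n-j}(S^n;\mc P)$ divides the
product of these orders over all strata.
\end{proof}

The bound of \cite[Theorem 1.10]{F} for the multiplicity of a prime in
$I\lambda_j^{\bar p}$ contains the multiplicities in all of these factors,
together with further nonnegative terms. It therefore follows from Theorem
\ref{T: div}.

\begin{corollary}\label{C: primes}
Let $\gamma\in\Gamma$ be a prime that divides $I\lambda_j^{\bar p}$ but not
$\lambda_j$. Then there are a stratum $X\subset K$, of codimension $k$, and an
integer $s$ with
\begin{equation}\label{E: range}
1\leq j-s\leq\dim X+1,\qquad k-1-\bar p(k)\leq s<k-2,
\end{equation}
such that $\gamma\mid\xi_{X,s}$. They can be chosen so that also
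$\gamma\mid\zeta_{X,s}$.
\end{corollary}
\begin{proof}
By the theorem, $\gamma$ divides some $e_{X,j-1-s,s}$ with
$s\geq k-1-\bar p(k)\geq1$. Then $0\leq j-1-s\leq\dim X$ and
$\gamma\mid\xi_{X,s}$. Theorem \ref{T: norm} for the link, which has dimension
$k-1$, forces $s<k-2$. This proves the first claim.

Among the pairs $(X,s)$ satisfying \eqref{E: range} and $\gamma\mid\xi_{X,s}$,
choose one with $k$ least. Suppose $\gamma\nmid\zeta_{X,s}$. The first claim,
applied to the link $L$ in degree $s$, gives a stratum $Y$ of $L$ of
codimension $k'<k$ and an integer $s'$ with
\[
\gamma\mid\xi_{Y,s'},\qquad 1\leq s-s'\leq k-k',\qquad
k'-1-\bar p(k')\leq s'<k'-2.
\]
Since $N^\circ\cong\R^{n-k+1}\times L$, the stratum $X'$ of $S^n$ containing
$Y$ has codimension $k'$ and the same link as $Y$. Adding inequalities gives
$1\leq j-s'\leq n-k'+1=\dim X'+1$. So $(X',s')$ contradicts the minimality of
$k$.
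\end{proof}

\begin{remark}\label{R: range}
Corollary \ref{C: primes} contains \cite[Theorems 1.8 and 1.9]{F}, subject to
two corrections to the statements in the arXiv version. First, the last
sentence of Theorem 1.8 needs the hypothesis $\gamma\nmid\lambda_j$, whose
counterpart is present in the lemma from which it is derived. Second, the
upper bound on $j-s$ is printed there as $\dim X-1$, and it must be
$\dim X+1$.

To see this, let $K\subset S^4$ be the suspension of the trefoil, and take
$\bar p(k)=k-2$. The complement is homotopy equivalent to that of the trefoil,
so $\lambda_2\sim1$. The two open cones covering $S^4$ have $IH_s=0$ for
$s\geq1$, so Mayer--Vietoris gives $IH_2(S^4)\cong IH_1(S^3)$. By Proposition
\ref{P: compare} with $T=\{1\}$, this is the Alexander module of the trefoil.
Hence $I\lambda_2^{\bar p}\sim t^2-t+1$. This prime divides $\xi_{X,s}$ or
$\zeta_{X,s}$ only when $X$ is a suspension point and $s=1$, and then
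$j-s=\dim X+1$. The example also shows that the localization in Section
\ref{S: norm} cannot be omitted.
\end{remark}

\end{document}
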